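\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{On Christ's Inequality for Random Multilinear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A sum $\sum_t X_tF(t)$ with independent mean zero coefficients often exhibits
cancellation for all members $F$ of a large family at once.
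Three such families are:
\begin{enumerate}
\item the characters $F(t)=e^{-i\xi t}$;
\item the quadratic forms $F(t)=\ip{B_tu}{u}$, where the matrices $B_t$ are fixed
and $u$ ranges over unit vectors;
\item the correlations $F(t)=\sum_x f_1(x)f_2(x+t)\cdots f_k(x+(k-1)t)$.
\end{enumerate}
The main theorem of Christ \cite{christ} concerns the third family and its
generalizations, with two of the functions in $\ell^2$, the other $M=k-2$ in
$\ell^\infty$, and coefficients coming from a random subset of $[-N,N]$ of density
$N^{-\gamma}$, $\gamma<2^{-M}$. His proof leads from (3) to (1). It consists of an
induction on $M$ by Cauchy--Schwarz, the removal of exceptional shifts at each
stage, and high moment bounds for Fourier transforms of products of shifted random
variables.

Here we go from (3) to (2) in one step. We write down matrices $B_t$ for which
$F(t)=\ip{B_tu}{u}$ exactly, compute $\norm{B_tu}^2$, and apply a general
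inequality for random symmetric matrices. The proof needs no induction on $M$, no
Fourier analysis, no exceptional sets and no moments beyond the second. Its only
outside ingredient is the Golden--Thompson inequality. It also gives the wider range
$\gamma<1/\lceil k/2\rceil$.

For bounded functions, and for the related problem of random differences in
Szemer\'edi's theorem, much is known. Frantzikinakis, Lesigne and Wierdl obtained
Christ's exponent independently \cite{flw1}, and later reached $1/k$ by a sampling
argument \cite{flw2}; this falls short of Christ's exponent when $k=3$. The exponent
$1/\lceil k/2\rceil$ is due to Bri\"et, Dvir and Gopi \cite{bdg}. In the Szemer\'edi
problem it has been improved for odd $k$ \cite{bcs} and for large $k$ \cite{dahia}.

The work closest to ours is that of Bri\"et and Gopi \cite{bg}, which builds on
Kerenidis and de Wolf \cite{kdw}. The idea of passing to quadratic forms on a tensor
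power comes from these papers. The construction in \cite{bg} requires
$\pm1$-valued functions. It also needs a birthday paradox estimate and a pruning of
the matrices, in order to bound their operator norms. Our matrices accept $\ell^2$
functions directly, and their operator norms play no role. Pruning has been avoided
before, through a reweighting, by Hsieh, Kothari and Mohanty \cite{hkm}. A scalar
argument of similar shape, with Gaussian perturbations in place of tensor powers,
appears in \cite{adenali}.

The results are stated in \S\ref{section:results}. Two short lemmas occupy
\S\ref{section:prelim} and \S\ref{section:quadratic}, and they are combined in
\S\ref{section:proof}.

\section{Results}\label{section:results}

Let $N\ge1$ be an integer and let $0<p\le1$. Let $s(\omega,t)$, $t\in\Z$, be
independent $\{0,1\}$-valued random variables with mean $p$. Put
\[
r(\omega,t)=(Np)^{-1}\big(s(\omega,t)-p\big)\quad\text{for }|t|\le N,
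\]
and $r(\omega,t)=0$ for $|t|>N$. Fix linear maps $L_0,\dots,L_M:\Z^2\to\Z$ such that
no two of the forms $x,y,L_0,\dots,L_M$ are linearly dependent over $\mathbb Q$.
The operators of \cite{christ} are
\[
T_\omega(f,g_1,\dots,g_M)(x)
=\sum_{y\in\Z} f(y)\,r(\omega,L_0(x,y))\prod_{j=1}^M g_j(L_j(x,y)).
\]
We write $\norm{T_\omega}_{\rm op}$ for the supremum of
$\norm{T_\omega(f,g_1,\dots,g_M)}_2$ over all complex-valued functions on $\Z$ with
$\norm f_2\le1$ and $\norm{g_j}_\infty\le1$. Constants $C$ depend only on $M$ and
the $L_j$, unless otherwise indicated.

\begin{theorem}\label{thm:main}
Let $M\ge1$ and $\kappa=1+\lceil M/2\rceil$. For all $N\ge1$ and $p\ge N^{-1/\kappa}$,
\[
\E\,\norm{T_\omega}_{\rm op}\le C\Big(\frac{\log 2N}{pN^{1/\kappa}}\Big)^{1/2}.
\]
\end{theorem}

For $\gamma<1/\kappa$ and $p\ge N^{-\gamma}$ the right side is $O(N^{-\eps})$
whenever $\eps<\frac12(\kappa^{-1}-\gamma)$. Since $\kappa\le M+1\le2^M$, this
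contains Theorem~3.1 of \cite{christ}:

\begin{corollary}[Christ]\label{cor:christ}
For $M\ge1$ and $0\le\gamma<2^{-M}$ there are $\eps>0$ and $C<\infty$, depending
also on $\gamma$, such that $\E\,\norm{T_\omega}_{\rm op}\le CN^{-\eps}$ whenever
$N\ge1$ and $p\ge N^{-\gamma}$.
\end{corollary}

The two ranges of $\gamma$ agree for $M=1$. That of Theorem~\ref{thm:main} is
larger for every $M\ge2$.

\section{A Preliminary Bound}\label{section:prelim}

The Golden--Thompson inequality \cite{golden},\cite{thompson} states that any two
real symmetric matrices $W,Y$ of the same size satisfy
\begin{equation}\label{eq:GT}
\trace e^{W+Y}\le\trace\big(e^We^Y\big).
\end{equation}
The following consequence is a form of Oliveira's refinement
\cite[Lemma~2]{oliveira} of the method of Ahlswede and Winter \cite{aw}. It matters
for us that the variance term stays inside the supremum.

\begin{lemma}\label{lemma:matrix}
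Let $B_t$ be finitely many real symmetric $D\times D$ matrices. Let $X_t$ be
independent bounded real random variables, each with a symmetric distribution. Then
\[
\E\sup_{\norm u=1}\sum_t\Big(X_t\ip{B_tu}{u}-\tfrac12X_t^2\norm{B_tu}^2\Big)\le\log D.
\]
\end{lemma}

\begin{proof}
The supremum is the largest eigenvalue $\mu$ of $\sum_tY_t$, where
$Y_t=X_tB_t-\frac12X_t^2B_t^2$. In an orthonormal eigenbasis of $B_t$, the matrix
$\E e^{Y_t}$ is diagonal. Its entry corresponding to an eigenvalue $\theta$ is
$\E\big[\cosh(\theta X_t)e^{-\theta^2X_t^2/2}\big]\le1$. So by \eqref{eq:GT}, any
fixed symmetric $W$ satisfies
\[
\E\trace e^{W+Y_t}\le\trace\big(e^W\,\E e^{Y_t}\big)\le\trace e^W .
\]
Integrating out the independent matrices $Y_t$ one at a time gives
$e^{\E\mu}\le\E e^\mu\le\E\trace e^{\sum_tY_t}\le D$.
\end{proof}

\section{Reduction to Quadratic Forms}\label{section:quadratic}

A product $\phi(a)\psi(b)$ is a quadratic form in the pair $(\phi,\psi)$. Averaging
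this form over $n$ copies of the pair preserves its mean and divides its variance
by $n$.

\begin{lemma}\label{lemma:tensor}
Let $I$ be a finite set, let $n\ge1$, and let $\cH=(\R^I\oplus\R^I)^{\otimes n}$.
There are symmetric operators $E_{a,b}$ on $\cH$, for $a,b\in I$, with the following
property. To any unit vectors $\phi,\psi\in\R^I$ there corresponds a unit vector
$u=u(\phi,\psi)\in\cH$ such that
\begin{align}
\ip{E_{a,b}u}{u}&=\phi(a)\psi(b),\label{eq:mean}\\
\ip{E_{a,b}u}{E_{a',b'}u}&=\big(1-\tfrac1n\big)\,\phi(a)\psi(b)\,\phi(a')\psi(b')
\quad\text{if $a\ne a'$ and $b\ne b'$,}\label{eq:cross}\\
\norm{E_{a,b}u}^2&\le\phi(a)^2\psi(b)^2+\tfrac1{2n}\big(\phi(a)^2+\psi(b)^2\big).
\label{eq:diag}
\end{align}
\end{lemma}

\begin{proof}
Define a symmetric operator on $\R^I\oplus\R^I$ by
$S_{a,b}(\xi,\eta)=(\eta(b)\delta_a,\xi(a)\delta_b)$. Let $E_{a,b}$ be the average,
over $1\le i\le n$, of $S_{a,b}$ acting on the $i$-th tensor factor. Put
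$v=2^{-1/2}(\phi,\psi)$ and $u=v^{\otimes n}$. Then
$\ip{E_{a,b}u}{u}=\ip{S_{a,b}v}{v}=\phi(a)\psi(b)$. Separating the pairs of distinct
factors from the pairs of equal ones,
\[
\ip{E_{a,b}u}{E_{a',b'}u}
=\big(1-\tfrac1n\big)\ip{S_{a,b}v}{v}\ip{S_{a',b'}v}{v}
+\tfrac1n\ip{S_{a,b}v}{S_{a',b'}v}.
\]
The last inner product vanishes if $a\ne a'$ and $b\ne b'$. It equals
$\frac12(\phi(a)^2+\psi(b)^2)$ if $(a,b)=(a',b')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

\subsection*{Localization}
Write $L_0(x,y)=\alpha x+\beta y$, where $\alpha\beta\ne0$. For $|t|\le N$ let
\[
Q_t=\{(x,y)\in\Z^2:\ L_0(x,y)=t,\ 0\le x<|\beta|N\},\qquad Q=\bigcup_tQ_t.
\]
Choose $A\ge1$, independent of $N$, so that each of $x,y,L_1,\dots,L_M$ maps $Q$
into $I=\Z\cap[-AN,AN]$. Since none of these forms is proportional to $L_0$,
\begin{equation}\label{eq:injective}
\text{each of $x,y,L_1,\dots,L_M$ is injective on each $Q_t$.}
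\end{equation}
Given unit vectors $h,f\in\R^I$ and functions $g_j:I\to\{\pm1\}$, put
\[
w(z)=h(x)f(y)\prod_{j=1}^Mg_j(L_j(z))\quad\text{for }z=(x,y)\in Q,
\qquad F(t)=\sum_{z\in Q_t}w(z).
\]
Let $\cF$ be the set of all $F$ which arise in this way, and let
$\Lambda=\sup_{F\in\cF}\sum_tr(\omega,t)F(t)$. We claim that
\begin{equation}\label{eq:local}
\norm{T_\omega}_{\rm op}\le C\Lambda .
\end{equation}

To see this, pair $T_\omega(f,g_1,\dots,g_M)$ with $h\in\ell^2(\Z)$. At the cost of
a constant factor, all functions may be taken real. The resulting sum runs over the
strip $|L_0|\le N$, which is the disjoint union of the translates
$Q+lN(\beta,-\alpha)$, $l\in\Z$. These translations preserve $L_0$, and they replace
each function by a translate. The sum is linear in each function, and
$[-1,1]^I$ is the convex hull of $\{\pm1\}^I$. So the $l$-th piece has absolute
value at most $\Lambda\norm h_{\ell^2(I+lN\beta)}\norm f_{\ell^2(I-lN\alpha)}$.
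In each of these two families of intervals, no integer is covered more than $2A+1$
times. Summing over $l$ by Cauchy--Schwarz gives \eqref{eq:local}.

\subsection*{The matrices}
If $M$ is odd, set $L_{M+1}=L_M$ and $g_{M+1}\equiv1$. There are then $2\kappa-2$
functions $g_j$, which we group in pairs. Let $K=|I|$, and apply
Lemma~\ref{lemma:tensor} with $n=\lceil N^{1-1/\kappa}\rceil$. On the space
$\cH^{\otimes\kappa}$, of dimension $D=(2K)^{\kappa n}$, define for $z=(x,y)\in Q$
\begin{gather*}
B(z)=E_{x,y}\otimes\bigotimes_{i=1}^{\kappa-1}KE_{L_{2i-1}(z),L_{2i}(z)},
\qquad B_t=\sum_{z\in Q_t}B(z),\\
U=u(h,f)\otimes\bigotimes_{i=1}^{\kappa-1}u\big(K^{-1/2}g_{2i-1},K^{-1/2}g_{2i}\big).
\end{gather*}
The operators $B_t$ are symmetric, and they depend neither on $\omega$ nor on the
functions. The vector $U$ has norm one. By \eqref{eq:mean},
\begin{equation}\label{eq:rep}
\ip{B_tU}{U}=F(t).
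\end{equation}

Now expand $\norm{B_tU}^2$ as a sum over $z,z'\in Q_t$. If $z\ne z'$, then
\eqref{eq:injective} and \eqref{eq:cross} give
\[
\ip{B(z)U}{B(z')U}=\big(1-\tfrac1n\big)^\kappa w(z)w(z').
\]
These terms contribute at most $1$ in all, because
$\sum_{z\ne z'}w(z)w(z')\le F(t)^2$, and $|F(t)|\le1$ by \eqref{eq:injective} and
Cauchy--Schwarz. If $z=z'$, then \eqref{eq:diag} gives
\[
\norm{B(z)U}^2\le\Big(1+\frac Kn\Big)^{\kappa-1}
\Big(h(x)^2f(y)^2+\frac{h(x)^2+f(y)^2}{2n}\Big).
\]
Our choice of $n$ ensures that $(1+K/n)^{\kappa-1}\le CN^{(\kappa-1)/\kappa}\le Cn$.
By \eqref{eq:injective}, the sum of $h(x)^2+f(y)^2$ over $Q_t$ is at most $2$.
Therefore
\begin{equation}\label{eq:variance}
\norm{B_tU}^2\le C(1+n\sigma_t),\qquad\text{where }
\sigma_t=\sum_{(x,y)\in Q_t}h(x)^2f(y)^2 .
\end{equation}
Since the sets $Q_t$ are disjoint, $\sum_t\sigma_t\le1$.

\subsection*{Conclusion}
Let $X_t=s(\omega,t)-s(\omega',t)$ for $|t|\le N$, where $\omega'$ is an independent
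copy of $\omega$. These variables are independent and symmetric, with $X_t^2\le1$
and $\E X_t^2\le2p$. By Jensen's inequality in $\omega'$,
\[
Np\,\E\Lambda\le\E\sup_{F\in\cF}\sum_tX_tF(t).
\]
By \eqref{eq:variance}, every $U$ of the above form satisfies
$\sum_tX_t^2\norm{B_tU}^2\le C\big(\sum_tX_t^2+n\big)$. Hence \eqref{eq:rep} and
Lemma~\ref{lemma:matrix}, applied to the variables $\lambda X_t$ with $\lambda>0$,
yield
\begin{equation}\label{eq:final}
\E\sup_{F\in\cF}\sum_tX_tF(t)\le\frac{\log D}{\lambda}
+C\lambda\Big(\sum_t\E X_t^2+n\Big).
\end{equation}
Here $\log D\le Cn\log2N$ and $\sum_t\E X_t^2\le6Np$, while
$n\le2N^{1-1/\kappa}\le2Np$. Taking $\lambda=(n\log(2N)/Np)^{1/2}$, we obtain
\[
\E\Lambda\le C\Big(\frac{n\log2N}{Np}\Big)^{1/2}
\le C\Big(\frac{\log2N}{pN^{1/\kappa}}\Big)^{1/2}.
\]
Together with \eqref{eq:local}, this proves the theorem. \qed

\begin{remark}
The operator norm of $B_t$ is at least $K^{\kappa-1}$ whenever $Q_t\ne\emptyset$, so
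an estimate in terms of operator norms would be useless. Lemma~\ref{lemma:matrix}
lets us pay only for $\norm{B_tU}$ at the vectors $U$ which actually occur. Taking
$n$ copies costs about $n\log N$ in $\log D$, and it reduces the diagonal part of
$\norm{B_tU}^2$ to about $N^{\kappa-1}/n^\kappa$ for a typical $t$. The exponent
$1/\kappa$ comes from making this last quantity bounded.
\end{remark}

\section{Extensions}

After the localization, linearity of the $L_j$ was used only through
\eqref{eq:injective}. The argument therefore proves the following variant of
\cite[Theorem~1.1]{bg}, in which two of the functions are only square summable.

\begin{proposition}
Let $M\ge0$ and $\kappa=1+\lceil M/2\rceil$. Let $I$ be a set with $K\ge2$ elements,
and let $n=\lceil K^{1-1/\kappa}\rceil$. Let $Q\subset I\times I$ be partitioned into
sets $Q_t$, $1\le t\le R$. Let $L_1,\dots,L_M:Q\to I$ be any maps for which
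\eqref{eq:injective} holds, and fix $c:Q\to[-1,1]$. Then
\begin{multline*}
\E\sup\Big|\sum_{t=1}^R\big(s(\omega,t)-p\big)
\sum_{(x,y)\in Q_t}c(x,y)h(x)f(y)\prod_{j=1}^Mg_j(L_j(x,y))\Big|\\
\le C_M\big(n(Rp+n)\log K\big)^{1/2},
\end{multline*}
where the supremum is over real functions on $I$ with $\norm h_2,\norm f_2\le1$ and
$\norm{g_j}_\infty\le1$.
\end{proposition}

\begin{proof}
Multiply $w(z)$ and $B(z)$ by $c(z)$. Then \eqref{eq:rep} and \eqref{eq:variance}
hold as before, with constants depending only on $M$. So does \eqref{eq:final},
where now $\log D\le C_Mn\log K$ and $\sum_t\E X_t^2\le2Rp$. Optimize in $\lambda$.
\end{proof}

For $M=0$ and $Np\ge1$ this recovers Proposition~4.1 of \cite{christ}, with
$(\log2N)^{1/2}$ in place of $N^\eps$.

\end{document}
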